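# One linear equation for Poisson fields with trigonometric interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Gottschalk and Yoshida constructed the infinite-volume limit of convoluted Poisson noise with trigonometric interaction, at low density and high temperature. They showed that the limit is an extremal Gibbs measure with analytic correlation functions. We give a short proof of all of this. The generating functional of every Gibbs measure, in finite or infinite volume, solves one linear equation B = **1** + TB, and a two-line estimate gives ‖T‖ < 1. The proof also gives uniqueness of the Gibbs measure, and a small variation gives a convergent high-temperature expansion at every activity.

## 1. The model and the theorem

Fix $d\ge1$ and the following data:

- a real Borel function $G\in L^1(\mathbb R^d)$;
- a compactly supported probability measure $r$ on $\mathbb R$;
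- a compactly supported complex measure $\nu$ on $\mathbb R$ with $\nu(-E)=\overline{\nu(E)}$.

The energy density
$$v(t)=\int(1-e^{i\alpha t})\,\nu(d\alpha)$$
is real, bounded and Lipschitz.

A *particle* $q=(y,s)$ has a position $y$ and a charge $s$. For Borel $\Lambda\subseteq\mathbb R^d$, equip $Q_\Lambda=\Lambda\times\operatorname{supp}r$ with the measure $dq=dy\,r(ds)$. We omit the subscript $\Lambda$ when $\Lambda=\mathbb R^d$.

Let $\Gamma$ be the set of locally finite configurations $\gamma$ in $Q$ whose field
$$X_\gamma(x)=\sum_{(y,s)\in\gamma}s\,G(x-y)$$
converges absolutely for almost every $x$. We write $\gamma_\Delta$ for the part of $\gamma$ in $Q_\Delta$. The letter $\eta$ denotes a finite configuration, with $|\eta|$ particles.

At inverse temperature $\beta\in\mathbb R$, the Boltzmann factor for adding $\eta$ to $\gamma$ is
$$w_\Lambda(\eta|\gamma)=\exp\Big(-\beta\int_\Lambda\big[v(X_\gamma+X_\eta)-v(X_\gamma)\big]dx\Big).$$
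Clearly
$$w_\Lambda(\eta+\eta'|\gamma)=w_\Lambda(\eta|\gamma)\,w_\Lambda(\eta'|\gamma+\eta).\tag{1}$$

For an activity $z>0$ and bounded $\Delta$, the Lebesgue–Poisson measure $\lambda_\Delta$ is defined by
$$\int F\,d\lambda_\Delta=\sum_{n\ge0}\frac{z^n}{n!}\int_{Q_\Delta^n}F(\{q_1,\dots,q_n\})\,dq_1\cdots dq_n .$$
For bounded $\Lambda$, let $\mu_\Lambda$ be the probability measure proportional to $w_\Lambda(\gamma|\emptyset)\lambda_\Lambda(d\gamma)$. Its correlation functional, for $\eta$ located in $\Lambda$, is
$$\rho_\Lambda(\eta)=\mathbb E_{\mu_\Lambda}w_\Lambda(\eta|\gamma).$$
These are the objects of [1, §6.1].

A probability measure $\mu$ on $\Gamma$ is *Gibbs in $\Lambda$* if, for all bounded Borel $\Delta$ and measurable $F\ge0$,
$$\mathbb E_\mu F=\int \mathbb E_\mu\big[1_{\{\gamma_\Delta=\emptyset\}}\,F(\gamma+\eta)\,w_\Lambda(\eta|\gamma)\big]\,\lambda_{\Delta\cap\Lambda}(d\eta).\tag{R}$$
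For $\Lambda=\mathbb R^d$ these are the Ruelle equations, which define *Gibbs measures* in [1, §6.4]. For bounded $\Lambda$, the measure $\mu_\Lambda$ is Gibbs in $\Lambda$, by (1) and $\lambda_\Lambda=\lambda_{\Lambda\setminus\Delta}\otimes\lambda_{\Lambda\cap\Delta}$.

Finally, equip $P_\Lambda=\Lambda\times\operatorname{supp}\nu$ with the complex measure $dp=dx\,\nu(d\alpha)$. For $p=(x,\alpha)$ and $q=(y,s)$, put
$$k_p(q)=e^{i\alpha sG(x-y)},$$
$$C_1=\sup_{q\in Q}\int_P|k_p(q)-1|\,|dp|,\qquad C_2=\sup_{p\in P}\int_Q|k_p(q)-1|\,dq .$$
These are the constants of [1, §6.3]. They are finite because $G\in L^1$. In the proofs they may be replaced by any positive upper bounds.

By $\Lambda\uparrow\mathbb R^d$ we mean any sequence of bounded Borel sets with $1_\Lambda\to1$ pointwise. A *symmetry* is a Euclidean motion whose linear part preserves $G$. For the rotation-invariant kernels of [1], every Euclidean motion is a symmetry.

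**Theorem 1.** *Let*
$$\theta=|z|\,C_2\exp(eC_1|\beta|),\qquad D=\{(z,\beta)\in\mathbb C^2:\theta<1\}.$$
*The domain $D$ contains the polydisc*
$$|z|<\frac1{eC_2},\qquad|\beta|<\frac1{eC_1}.\tag{2}$$

*(a) Each $\rho_\Lambda(\eta)$ is a power series in $(z,\beta)$ that converges absolutely in $D$. As $\Lambda\uparrow\mathbb R^d$, it converges locally uniformly in $D$ to another such series $\rho(\eta)$. The functional $\rho$ is invariant under all symmetries.*

*Now let $(z,\beta)\in D$ with $z>0$ and $\beta\in\mathbb R$.*

*(b) The measures $\mu_\Lambda$ converge, in total variation on every bounded region, to a Gibbs measure $\mu$ with correlation functional $\rho$.*

*(c) This is the only Gibbs measure. It is invariant under all symmetries, tail trivial and mixing. In particular it is ergodic, hence extremal among translation-invariant measures.*

**A misprint in [1].** The theorem in [1, §6.3] is printed with $C_1$ and $C_2$ interchanged in (2). The recursion used there pairs $C_1$, an integral against $|\nu|$, with $\beta$, and so leads to (2). Section 5 shows that the statement with the printed pairing is false. Thus (2) is the correct form of the range in [1].

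## 2. Previous work and what is new

The main result of [1], in its §§6.3–6.5, is Theorem 1 on the polydisc, with local convergence in (b) and with invariance and ergodicity in place of (c). The proof there has five stages:

1. The model is represented as a marginal of a complex two-species Potts gas.
2. Ruelle's algebraic cluster expansion [2] is adapted to that gas.
3. A measure is reconstructed from the limiting correlation functions, using Lenard positivity.
4. The Ruelle equations are verified by an approximation with several cut-offs.
5. Ergodicity is derived from bounds on truncated functions and the density of polynomials.

I know of no later proof of the theorem. The best shortcut I know is to replace stage 2 by Ueltschi's theorem [3], which allows complex measures and is proved by induction over connected graphs. One could also adapt the Kirkwood–Salsburg hierarchy [2, 4]. Either shortcut keeps the auxiliary gas and leaves stages 3–5 to be done.

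Other methods have different hypotheses. Gottschalk [5] uses FKG inequalities and needs concave $v$. The recent works [6] and [7] concern pair potentials and lattice gases, respectively. The present interaction has many-body terms of all orders, no sign, and infinite range.

The strategy below is Bogoliubov's, who described equilibrium by an equation for the generating functional; see Nazin [8]. Kondratiev, Kuna and Oliveira [9] used this equation to prove uniqueness for nonnegative pair potentials. I take from them the idea of a contraction in an exponentially weighted norm. The Fourier representation (4) below is the one that underlies stage 1 of [1].

**What is new** is the observation that the trigonometric many-body Boltzmann factor acts on generating functionals as $e^{\beta A}$, with $A$ a bounded operator. Bogoliubov's equation then closes and is solved by a geometric series. Correlation functions, local densities and both sides of (R) are all read off from this one series.

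Stages 1 and 2 are thereby replaced by two identities and a norm estimate, stages 3 and 4 by dominated convergence, and stage 5 by uniqueness. Uniqueness, mixing and Theorem 2 below are not in [1].

The proof uses no result of [1] and no theorem of statistical mechanics. Besides basic integration theory, it uses three textbook facts:

- Kolmogorov's extension theorem;
- the backward martingale convergence theorem;
- a finite measure on configurations is determined by its Laplace functional, that is, by the integrals of $\prod_{q\in\gamma}f(q)$ for $0\le f\le1$ with $f=1$ outside a bounded set.

## 3. Proof of Theorem 1

Let $\mathcal F$ be the set of measurable $f:Q\to\mathbb C$ with
$$|f|\le1,\qquad \ell(f):=\int_Q|f-1|\,dq<\infty,$$
and give it the $L^1$ distance. Put
$$f^\gamma=\prod_{q\in\gamma}f(q),\qquad f_t=1+t(f-1)\quad(0\le t\le1).$$
For numbers in the closed unit disc, $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$. Hence $f_t$ and $fk_p$ belong to $\mathcal F$, and
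$$\ell(f_t)=t\,\ell(f),\qquad \ell(fk_p)\le\ell(f)+C_2,\qquad\int_P|k_p^\eta-1|\,|dp|\le C_1|\eta|.\tag{3}$$

A point process $\mu$ has *intensity at most $M$* if $\mathbb E_\mu\sum_{q\in\gamma}h(q)\le M\int h\,dq$ for all $h\ge0$. In that case $\mu(\Gamma)=1$ by Fubini's theorem, and each product $f^\gamma$ converges absolutely almost surely. The *generating functional*
$$B_\mu(f)=\mathbb E_\mu f^\gamma$$
is then bounded by 1 and $M$-Lipschitz on $\mathcal F$.

### Step 1. The equation

Since $k_p^\gamma=e^{i\alpha X_\gamma(x)}$, the definition of $v$ and (3) give
$$w_\Lambda(\eta|\gamma)=\exp\Big(\beta\int_{P_\Lambda}(k_p^\eta-1)\,k_p^\gamma\,dp\Big)\le e^{C_1|\beta||\eta|}.\tag{4}$$
For functionals $B$ on $\mathcal F$, define
$$(A_{\Lambda,\eta}B)(f)=\int_{P_\Lambda}(k_p^\eta-1)\,B(fk_p)\,dp .$$
Because $f^\gamma k_p^\gamma=(fk_p)^\gamma$, applying $A_{\Lambda,\eta}$ to $f\mapsto f^\gamma$ multiplies it by the integral in (4). Expanding the exponential and taking expectations gives, for every $\mu$ of bounded intensity,
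$$\mathbb E_\mu\big[f^\gamma w_\Lambda(\eta|\gamma)\big]=(e^{\beta A_{\Lambda,\eta}}B_\mu)(f).\tag{5}$$

Now let $\mu$ be Gibbs in $\Lambda$. It satisfies the Georgii–Nguyen–Zessin identity
$$\mathbb E_\mu\sum_{q\in\gamma}h(q,\gamma-q)=z\int_{Q_\Lambda}\mathbb E_\mu\big[h(q,\gamma)\,w_\Lambda(q|\gamma)\big]dq\qquad(h\ge0).\tag{6}$$
To see this, apply (R) to $F(\gamma)=\sum_{q\in\gamma_\Delta}h(q,\gamma-q)$. By the definition of $\lambda=\lambda_{\Delta\cap\Lambda}$,
$$\int\sum_{q\in\eta}g(q,\eta-q)\,\lambda(d\eta)=z\int_{Q_{\Delta\cap\Lambda}}\int g(q,\eta)\,\lambda(d\eta)\,dq .$$
Use this, split $w_\Lambda(\eta+q|\gamma)$ by (1), and read (R) backwards with $F=h(q,\cdot)\,w_\Lambda(q|\cdot)$. Letting $\Delta\uparrow\mathbb R^d$ gives (6).

By (4) and (6), $\mu$ has intensity at most $M=ze^{C_1|\beta|}$. Differentiating $f_t^\gamma$ in $t$ gives, almost surely,
$$f^\gamma=1+\int_0^1\sum_{q\in\gamma}(f(q)-1)\,f_t^{\gamma-q}\,dt .$$
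The sum is dominated by $\sum_{q\in\gamma}|f(q)-1|$, which is integrable. Taking expectations and applying (6) and (5), we obtain
$$\boxed{B_\mu=\mathbf 1+T_\Lambda B_\mu}\tag{7}$$
where $\mathbf 1$ is the constant functional and
$$(T_\Lambda B)(f)=z\int_0^1\int_{Q_\Lambda}(f(q)-1)\,(e^{\beta A_{\Lambda,q}}B)(f_t)\,dq\,dt .$$

### Step 2. The estimate

Let $\mathcal B$ be the Banach space of continuous $B:\mathcal F\to\mathbb C$ with
$$\|B\|=\sup_{f\in\mathcal F}|B(f)|\,e^{-\ell(f)/C_2}<\infty .$$
It contains every $B_\mu$ considered above. By (3),
$$\|A_{\Lambda,\eta}B\|\le eC_1|\eta|\,\|B\| .$$
Therefore, for all complex $z$ and $\beta$,
$$|(T_\Lambda B)(f)|\le|z|\,e^{eC_1|\beta|}\,\|B\|\int_0^1\ell(f)\,e^{t\ell(f)/C_2}\,dt\le\theta\,\|B\|\,e^{\ell(f)/C_2}.$$
The integrands are measurable because $p\mapsto k_p\in\mathcal F$ is continuous. Both operators preserve continuity, by dominated convergence. So they act on $\mathcal B$, and $\|T_\Lambda\|\le\theta$ for every $\Lambda$.

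### Step 3. Uniqueness, analyticity and the limit

For $(z,\beta)\in D$, define
$$B_\Lambda=\sum_{m\ge0}T_\Lambda^m\mathbf 1,\qquad R_\Lambda(\eta,f)=(e^{\beta A_{\Lambda,\eta}}B_\Lambda)(f).$$
Then $B_\Lambda=R_\Lambda(\emptyset,\cdot)$ is the only solution of (7) in $\mathcal B$. So any measure that is Gibbs in $\Lambda$ has generating functional $B_\Lambda$. In particular, **there is at most one Gibbs measure**. Also, $\rho_\Lambda(\eta)=R_\Lambda(\eta,1)$ by (5).

Expand all exponentials in $R_\Lambda(\eta,f)$. Each term is a monomial in $(z,\beta)$ times a multiple integral over variables $t$, $q$ and $p$. The set $\Lambda$ enters only through the domains $Q_\Lambda$ and $P_\Lambda$.

Step 2 used only the absolute values of the kernels. Hence the sum of all terms, with absolute values inside the integrals and with $\Lambda=\mathbb R^d$, is at most
$$\frac{\exp\big(eC_1|\beta||\eta|+\ell(f)/C_2\big)}{1-\theta}.\tag{8}$$
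So the power series converge absolutely in $D$. By dominated convergence,
$$R_\Lambda(\eta,f)\longrightarrow R(\eta,f)\qquad(\Lambda\uparrow\mathbb R^d),\tag{9}$$
uniformly on every closed polydisc in $D$ centred at the origin. With $\rho(\eta)=R(\eta,1)$, this proves (a), except for invariance.

In [1], the argument $\eta$ of $\rho$ may carry charges outside $\operatorname{supp}r$. The same proof covers this case, with $\|X_\eta\|_1\int|\alpha|\,d|\nu|$ in place of $C_1|\eta|$.

### Step 4. The limit is a Gibbs measure

Let $z>0$ and $\beta\in\mathbb R$. Fix a bounded $\Delta$ and put $\chi=1_{Q\setminus Q_\Delta}\in\mathcal F$, so that $\chi^\gamma=1_{\{\gamma_\Delta=\emptyset\}}$. By (R) and (5), the law of $\gamma_\Delta$ under $\mu_\Lambda$ has density
$$1_{\{\eta\subset Q_\Lambda\}}\,R_\Lambda(\eta,\chi)$$
with respect to $\lambda_\Delta$.

These densities converge pointwise by (9). By (4) they are bounded by $e^{C_1|\beta||\eta|}$, which is $\lambda_\Delta$-integrable. Hence the laws converge in total variation. Their limits are consistent in $\Delta$, so Kolmogorov's theorem gives a point process $\mu$ with these marginals.

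By Fatou's lemma, $\mu$ has intensity at most $M$. The functionals $B_\mu$ and $B_{\mathbb R^d}$ agree on every $f$ that equals 1 outside a bounded set. By continuity they agree on $\mathcal F$. Now (5) gives
$$\mathbb E_\mu\big[f^\gamma w(\eta|\gamma)\big]=R(\eta,f).\tag{10}$$
In particular, $\rho(\eta)=\mathbb E_\mu w(\eta|\gamma)$.

For $\mu_\Lambda$ and $F(\gamma)=f^\gamma$, equation (R) reads
$$R_\Lambda(\emptyset,f)=\int f^\eta\,R_\Lambda(\eta,\chi f)\,\lambda_{\Delta\cap\Lambda}(d\eta).$$
Let $\Lambda\uparrow\mathbb R^d$, using (9) and the same majorant. By (10), the result is (R) for $\mu$, with $\Lambda=\mathbb R^d$ and $F(\gamma)=f^\gamma$.

Each side of (R) integrates $F$ against a finite measure, and we have shown that these two measures have the same Laplace functional. So (R) holds for all $F$. This proves (b).

### Step 5. Invariance and mixing

These follow from uniqueness by the standard argument (compare [10]).

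A symmetry maps Gibbs measures to Gibbs measures, so it preserves $\mu$. It therefore preserves $\rho(\eta)=\mathbb E_\mu w(\eta|\gamma)$. By the identity theorem for power series, $\rho$ is invariant throughout $D$.

Let $E$ be a tail event with $\mu(E)>0$. Since $1_E(\gamma+\eta)=1_E(\gamma)$, the measure $\mu(\cdot\,|E)$ also satisfies (R). So it equals $\mu$, and $\mu(E)=1$.

Let $F,H\in L^2(\mu)$, where $H$ depends only on a bounded region, and let $H_a$ be its translate by $a$. For bounded $\Delta$ and large $|a|$, the function $H_a$ depends only on $\gamma_{\Delta^c}$. Hence
$$\limsup_{|a|\to\infty}|\operatorname{Cov}_\mu(F,H_a)|\le\big\|\mathbb E_\mu[F\,|\,\gamma_{\Delta^c}]-\mathbb E_\mu F\big\|_2\,\|H\|_2 .$$
As $\Delta$ runs through growing balls, the right side tends to 0, by backward martingale convergence and tail triviality. Such $H$ are dense in $L^2(\mu)$, so $\mu$ is mixing. ∎

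## 4. Two complements

### Moments and clustering

The remaining statements of [1, §6.5] follow quickly. Let $S_h$ be the sum of $h(q_1,\dots,q_n)$ over all $n$-tuples of distinct particles of $\gamma$. Iterating (6) and using (1) gives
$$\mathbb E_\mu S_h=z^n\int_{Q^n}h\,\rho .\tag{11}$$

Bounded intensity makes the noise $\sum s\delta_y$ and the field $X_\gamma$ almost surely tempered. For a Schwartz function $\varphi$, both $\langle\sum s\delta_y,\varphi\rangle$ and $\langle X_\gamma,\varphi\rangle$ have the form $\sum_{q\in\gamma}\psi(q)$ with $\psi\in L^1\cap L^\infty$. Sort a product of such sums according to which particles coincide. Its expectation becomes a finite sum of terms (11) with $h\in L^1$. By (8), all moments and Schwinger functions exist and are convergent power series in $D$.

Next let $h,h'$ be bounded and rapidly decreasing. Then $S_h,S_{h'}\in L^2(\mu)$, and mixing gives
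$$\mathbb E_\mu [S_hS_{h'_a}]\to\mathbb E_\mu S_h\;\mathbb E_\mu S_{h'}\qquad(|a|\to\infty).$$
By (11) and (4), the terms in which the two sums share a particle contribute
$$O\Big(\int(1+|y|)^{-d-1}(1+|y+a|)^{-d-1}dy\Big)\to0 .$$
What remains is the cluster property $\int(h\otimes h'_a)\rho\to\int h\rho\,\int h'\rho$.

### Every activity

An integrating factor removes the low-density assumption.

**Theorem 2.** *Fix any $z>0$. The conclusions of Theorem 1, with power series in $\beta$ alone, hold on the disc*
$$|\beta|<\frac1{eC_1}\log\Big(1+\frac1{zC_2}\Big).$$

*Proof.* Let $\mu$ be Gibbs in $\Lambda$. Step 1 shows that
$$\frac d{dt}B_\mu(f_t)=z\int_{Q_\Lambda}(f(q)-1)\,(e^{\beta A_{\Lambda,q}}B_\mu)(f_t)\,dq .$$
Put $c=z\int_{Q_\Lambda}(f-1)\,dq$. Integrating the derivative of $e^{(1-t)c}B_\mu(f_t)$ gives
$$B_\mu(f)=e^{c}+z\int_0^1e^{(1-t)c}\int_{Q_\Lambda}(f(q)-1)\,\big[(e^{\beta A_{\Lambda,q}}-1)B_\mu\big](f_t)\,dq\,dt .$$
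Since $|f|\le1$, we have $\operatorname{Re}c\le0$. As in Step 2, the operator on the right therefore has norm at most $zC_2(e^{eC_1|\beta|}-1)<1$.

Now repeat Steps 3–5 with this equation in place of (7). The new factors $e^{c}$ and $e^{(1-t)c}$ do not depend on $\beta$, have modulus at most 1, and converge as $\Lambda\uparrow\mathbb R^d$. So dominated convergence applies as before. ∎

In the continuum scaling of [1, §7], the charges are divided by $\sqrt z$ and $z\to\infty$. Then $C_1,C_2=O(z^{-1/2})$, so the radius in Theorem 2 stays bounded away from zero.

## 5. The printed pairing of the constants

This section is not needed for the proofs above. As printed, [1, §6.3] asserts that for fixed $0<z<1/(eC_1)$, the $\beta$-series of $\rho$ converges for $|\beta|<1/(eC_2)$.

When $C_1\le C_2$, this follows from Theorem 2. Indeed, in that case $eC_1|\beta|<1$, so
$$zC_2(e^{eC_1|\beta|}-1)\le(e-1)\,zC_2\,eC_1|\beta|<(e-1)/e .$$

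In general the printed assertion is false. Replacing $(\nu,\beta)$ by $(\kappa\nu,\beta/\kappa)$ leaves the model and $C_2$ unchanged, and multiplies $C_1$ by $\kappa$. Letting $\kappa\uparrow1/(eC_1z)$, the assertion would give a radius of convergence of at least $1/(e^2C_1C_2z)$ for every model and every $z>0$. The following example contradicts this for small $z$. Its kernel is of the kind used in [1, §§5.1–5.2].

**Proposition 3.** *Let $d=1$, $G=1_{[-1/2,1/2]}$ and $r=\delta_1$, and let $\nu$ be the uniform probability measure on $[-\pi,\pi]$. For small $z>0$, the $\beta$-series of the one-point function $\varrho(\beta)=\rho(\{q\})$ has radius at most $2\log(1/z)+4$.*

*Proof.* Here $v(n)=1_{\{n\ne0\}}$ for integers $n$. So the energy is the length covered by the unit intervals centred at the particles. This is the one-dimensional Widom–Rowlinson model, which we solve by the classical renewal method for nearest-neighbour gases.

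Put
$$I(u)=\int_0^1e^{-ut}dt,\qquad J(u)=\int_0^1te^{-ut}dt,\qquad b(u)=\frac{u-z}{1-zI(u)} .$$
Take $u$ real and close to $z$, and let $\beta=b(u)$, which is close to 0. Then $u-\beta=ze^{-u}/(1-zI)>0$. The function
$$g(t)=z\exp\big(-(u-\beta)t-\beta\min(t,1)\big),\qquad t>0,$$
has mass $zI$ on $(0,1)$ and mass $1-zI$ on $(1,\infty)$. So it is a probability density. Its mean is $e^uN(u)/z$, where
$$N(u)=(1-zI)^2+ze^{-u}(1-zI+zJ).$$

Consider the stationary renewal process with gap density $g$, and condition on the configuration outside an interval $\Delta$. The conditional density of the points inside is proportional to $\prod_j g(t_j)$, where the $t_j$ are the gaps between the two nearest outside points. The sum $\sum_jt_j$ is fixed, and $\sum_j\min(t_j,1)$ is the covered length.

The conditional law is therefore proportional to $w(\eta|\gamma_{\Delta^c})\lambda_\Delta(d\eta)$. The constant of proportionality is the conditional probability that $\Delta$ is empty. This is (R) for intervals, which is all that Step 1 used. By uniqueness, the renewal process is $\mu$.

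Its intensity is $z\varrho(\beta)$ by (6), and is also the reciprocal of the mean gap. Thus
$$\varrho(b(u))\,N(u)=e^{-u}\tag{12}$$
for real $u$ near $z$.

Let $L=\log(1/z)$. On the disc $|u|<L+1$ we have $|zI|,|zJ|\le e/(L+1)$. For small $z$, the function $b$ is therefore holomorphic there, with $|b|<2L+4$. If $\varrho$ were holomorphic on $|\beta|<2L+4$, then (12) would hold on the whole disc, and $N$ would have no zero in it.

However, as $z\to0$,
$$N(-L+\zeta)\to1+e^{-\zeta}\qquad\text{uniformly on }|\zeta-i\pi|\le\tfrac12,$$
and these points $-L+\zeta$ lie in the disc for large $L$. The limit vanishes at $\zeta=i\pi$, so $N$ has a zero in the disc by Rouché's theorem. This is a contradiction. ∎

## References

1. S. Albeverio, H. Gottschalk and M. W. Yoshida, *Systems of classical particles in the grand canonical ensemble, scaling limits and quantum field theory*, Rev. Math. Phys. 17 (2005); arXiv:math-ph/0601021.
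2. D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969, Chapter 4.
3. D. Ueltschi, *Cluster expansions and correlation functions*, Moscow Math. J. 4 (2004), 511–522.
4. S. Jansen, *Cluster expansions for Gibbs point processes*, Adv. Appl. Probab. 51 (2019); arXiv:1807.10725.
5. H. Gottschalk, *Particle systems with weakly attractive interaction*, arXiv:math-ph/0409029.
6. A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, *Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps*, arXiv:2606.28009.
7. J. P. Neumann, *A multi-body Dobrushin–Sokal criterion – Part II*, arXiv:2606.29404.
8. G. I. Nazin, *Method of the generating functional*, J. Soviet Math. 31 (1985), 2859–2886.
9. Yu. G. Kondratiev, T. Kuna and M. J. Oliveira, *Holomorphic Bogoliubov functionals for interacting particle systems in continuum*, J. Funct. Anal. 238 (2006), 375–404.
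10. H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, 1988, Chapter 7.
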